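\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bbm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\kk}{\mathbbm{k}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Fil}{\mathrm{F}}
\newcommand{\xon}{\mathrm{X}(\mathfrak{o}_N)}
\newcommand{\yon}{\mathrm{Y}(\mathfrak{o}_N)}
\newcommand{\HC}{\mathrm{HC}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}
\title[The center of modular orthogonal Yangians]{The center of modular orthogonal Yangians:\\ a short proof}
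\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang and Hu showed that, in characteristic $p>3$, the center of the extended Yangian of type $B$ or $D$ is a polynomial algebra generated by the Harish-Chandra center and the $p$-center. We give a short proof, valid for every odd $p$. The $p$-th power of a root generator of degree zero is central for an elementary reason, and an automorphism built from the diagonal generators carries this fact to all degrees. None of the Drinfeld relations between root generators is needed.
\end{abstract}
\maketitle

\section{Introduction}

The Yangian of a complex simple Lie algebra, introduced by Drinfeld \cite{D85}, deforms the enveloping algebra of the corresponding current algebra. In types $B$, $C$ and $D$ it lies inside an \emph{extended Yangian} given by an RTT relation, whose center and PBW theorem were worked out in \cite{AACFR03,AMR06}. Jing, Liu and Molev \cite{JLM18} later found the relations satisfied by the Gaussian generators $h_i(u)$, $e_j(u)$, $f_j(u)$.

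In characteristic $p$ the center is much larger. Brundan and Topley \cite{BT18} proved in type $A$ that it is generated by the \emph{Harish-Chandra center} and a \emph{$p$-center}. Chang and Hu \cite{CH25} obtained the corresponding theorem for the extended orthogonal Yangian $\xon$ when $p>3$, and also found the center of $\yon$. Most of their work goes into showing that the $p$-th powers of the root generators are central. They first establish the Drinfeld presentation in characteristic $p$, with a separate argument for the Serre relations. They then compute $(\ad e_j(u))^p$ on each family of generators, case by case, from a list of auxiliary commutator identities. Finally they pass from the series $e_j(u)^p$ to the elements $(e_j^{(r)})^p$ by a result of \cite{BT18}. The later papers \cite{CHH26a,CHH26b} build on this theorem, and we know of no other proof of it.

The purpose of this note is to prove the same results (Theorems \ref{thm:X} and \ref{thm:Y}) without any of these three steps. We start from one formula. Let $\theta$ be the operator $e_j^{(r)}\mapsto e_j^{(r+1)}$. Then conjugation by $h_i(u)$ acts on the span of the $e_j^{(r)}$ as
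\[
\frac{u-\theta}{u-\theta-m},\qquad\text{where } m\in\{0,\pm1\}.
\]
The product of the translates of this fraction by $\Fp$ is $1$, which gives the diagonal central elements. Its logarithm, taken in characteristic zero, gives an automorphism
\[
e_j^{(1)}\longmapsto e_j^{(1)}+z\,e_j^{(r)}
\]
depending on a formal parameter $z$, and this automorphism is defined over $\ZZ[\frac12]$. Now $(e_j^{(1)})^p$ is central in characteristic $p$, because $e_j^{(1)}$ acts on the matrix of RTT generators as the commutator with a nilpotent matrix. Hence $(e_j^{(1)}+ze_j^{(r)})^p$ is central, and so is its coefficient of $z^p$, which is $(e_j^{(r)})^p$.

Several ingredients are borrowed. The operator form of the conjugation formula appears in \cite[Lemma 2.7]{GTL13}, and the use of logarithms goes back to \cite{Lev93}. We learned of automorphisms of the above kind from \cite[Section 2.3]{CHH26b}, where they serve to prove integrality of divided powers for $\mathfrak{sl}_2$ and are traced to work of Zhang (cf.\ \cite{Zh24}). Their use to prove centrality appears to be new. The reduction to simple roots by permutations, and the final comparison with the associated graded algebra, follow \cite{BT18,CH25}. We also give short proofs of the two auxiliary results required for that comparison (Theorem \ref{thm:U} and Lemma \ref{lem:norm}). Thus the only results on Yangians that we quote are statements over $\CC$ from \cite{AMR06,JLM18}. The symplectic case, left open in \cite{CH25,CHH26a}, is not treated here.

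\bigskip
\emph{In what follows $\kk$ is an algebraically closed field of odd characteristic $p$, we put $R:=\ZZ[\frac12]$, and $N\geq3$ is equal to $2n+1$ or $2n$.}

\section{The current algebra and its $p$-center}

Write $i':=N+1-i$ and $F_{i,j}:=E_{i,j}-E_{j',i'}$, where the $E_{i,j}$ are the $N\times N$ matrix units. Over any commutative $R$-algebra, the $F_{i,j}$ with $i+j\leq N$ form a basis of the Lie algebra $\fo_N$. In the current algebra $\fo_N[t]$ we have $F_{i,j}t^r=-F_{j',i'}t^r$ and
\begin{equation}\label{bracket}
[F_{i,j}t^r,F_{k,l}t^s]=(\delta_{k,j}F_{i,l}-\delta_{i,l}F_{k,j}-\delta_{k,i'}F_{j',l}+\delta_{l,j'}F_{k,i'})t^{r+s}.
\end{equation}
As matrices, $F_{i,j}^3=0$ for $i\neq j$.

Over $\kk$, the Lie algebra $\fo_N[t]$ is restricted, with $p$-map given by the $p$-th matrix power. Hence $\xi(x):=x^p-x^{[p]}$ is a $p$-semilinear map from $\fo_N[t]$ to the center of $\U(\fo_N[t])$; see \cite[Section 2.3]{Jan98}. Its image generates the \emph{$p$-center} $Z_p(\fo_N[t])$. Explicitly,
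\[
\xi(F_{i,j}t^r)=(F_{i,j}t^r)^p-\delta_{i,j}F_{i,j}t^{rp}.
\]

We shall use the following standard \emph{lifting principle}, which is proved by induction on the degree. Suppose that some central elements of a nonnegatively filtered algebra have algebraically independent symbols. Then they freely generate a polynomial algebra, whose associated graded algebra is generated by those symbols. If the latter contains the symbol of every central element, then the given elements generate the center.

The next result is \cite[Theorem 2.2]{CH25}. The proof is a coordinate-free form of that of \cite[Lemma 3.2]{BT18}.

\begin{Theorem}\label{thm:U}
The center of $\U(\fo_N[t])$ is $Z_p(\fo_N[t])$. For any basis $\{x_a\}$ of $\fo_N$, it is freely generated by the elements $\xi(x_at^r)$, $r\geq0$.
\end{Theorem}

\begin{proof}
In the usual PBW filtration, $\xi(x_at^r)$ has symbol $(x_at^r)^p$. So it is enough to show that every $\fo_N[t]$-invariant $f\in S(\fo_N[t])$ is a polynomial in these powers. Choose $s$ such that $f$ involves only variables $x_at^r$ with $r<s$. For $y\in\fo_N$,
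\[
0=\ad(yt^s)f=\sum_{r<s}\sum_a\frac{\partial f}{\partial(x_at^r)}\,[y,x_a]t^{r+s}.
\]
The variables $x_bt^{r+s}$ do not occur in $f$. Therefore, for each $r$, the tensor $\sum_a\partial f/\partial(x_at^r)\otimes x_a$ is killed by $1\otimes\ad y$ for all $y$. Since $p\neq2$ and $N\geq3$, the center of $\fo_N$ is zero: every root is nonzero on the diagonal subalgebra, and the roots have no common kernel. So all partial derivatives of $f$ vanish.
\end{proof}

\section{Orthogonal Yangians}

\subsection{The RTT generators}
Let $A$ be a commutative $R$-algebra and $\kappa:=N/2-1$. The \emph{extended Yangian} $\X_A$ is the $A$-algebra generated by the coefficients of the series $t_{i,j}(u)=\delta_{i,j}+\sum_{r>0}t_{i,j}^{(r)}u^{-r}$, $1\leq i,j\leq N$, subject to
\begin{multline}\label{RTT}
[t_{i,j}(u),t_{k,l}(v)]=\frac{t_{k,j}(u)t_{i,l}(v)-t_{k,j}(v)t_{i,l}(u)}{u-v}\\
-\frac{1}{u-v-\kappa}\sum_{q=1}^N\big(\delta_{k,i'}t_{q,j}(u)t_{q',l}(v)-\delta_{l,j'}t_{k,q'}(v)t_{i,q}(u)\big).
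\end{multline}
The fractions are expanded in powers of $u^{-1}$. Thus $\X_A=\X_R\otimes_RA$, and we put $\xon:=\X_\kk$.

Let $T(u):=(t_{i,j}(u))$ and $T^t(u):=(t_{j',i'}(u))$. The coefficient of $u^{-1}$ in \eqref{RTT} reads
\begin{equation}\label{degree0}
[t_{i,j}^{(1)},T(v)]=F_{j,i}T(v)-T(v)F_{j,i},
\end{equation}
where the bracket is taken entrywise and $F_{j,i}$ is a scalar matrix. The first fraction in \eqref{RTT} is a power series in $u^{-1}$ and $v^{-1}$. So we may multiply \eqref{RTT} by $u-v-\kappa$ and set $v=u-\kappa$. For $l=j'$ this gives
\begin{equation}\label{defc}
T(u-\kappa)T^t(u)=c(u)1
\end{equation}
for some series $c(u)=1+\sum_{r>0}c^{(r)}u^{-r}$. The \emph{Harish-Chandra center} $Z_{\HC}(\xon)$ is the subalgebra of $\xon$ generated by the $c^{(r)}$.

\subsection{The PBW theorem}
Filter $\X_A$ by $\deg t_{i,j}^{(r)}=r-1$. We write $\Fil_m\X_A$ for the filtered pieces, which are zero for $m<0$, and $\gr_m$ for the symbol map. By \eqref{defc}, $c^{(r)}\in\Fil_{r-1}\X_A$.

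\begin{Proposition}\label{prop:PBW}
The map $\X_R\to\X_\CC$ is injective. For every $A$ there is an isomorphism $\gr\X_A\cong\U(\fo_N[t])\otimes A[\zeta_1,\zeta_2,\dots]$ under which
\[
\gr_{r-1}t_{i,j}^{(r)}=F_{i,j}t^{r-1}+\tfrac12\delta_{i,j}\zeta_r,\qquad \gr_{r-1}c^{(r)}=\zeta_r.
\]
\end{Proposition}

\begin{proof}
For $A=\CC$ the isomorphism is given in the proof of \cite[Corollary 3.10]{AMR06}. For any $A$, the top degree terms of \eqref{RTT} say that the symbols $\bar t_{i,j}^{\,(r)}$ satisfy the relations \eqref{bracket} in place of the $F_{i,j}t^{r-1}$. Those of \eqref{defc} say that $\bar t_{i,j}^{\,(r)}+\bar t_{j',i'}^{\,(r)}=\delta_{i,j}\bar c^{\,(r)}$. Together these show that $\bar c^{\,(r)}$ is central, and that the stated formulas define a surjection from $\U(\fo_N[t])\otimes A[\zeta_1,\zeta_2,\dots]$ onto $\gr\X_A$.

Consequently $\Fil_m\X_A$ is spanned by the ordered monomials of degree at most $m$ in the $c^{(r)}$ and the $t_{i,j}^{(r)}$ with $i+j\leq N$. The ordered monomials are linearly independent in $\X_\CC$. Hence they form a basis of $\X_R$, and so of every $\X_A$. Both assertions follow.
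\end{proof}

In particular, \emph{an identity between elements of $\X_R$ that holds in $\X_\CC$ holds in every $\X_A$}. For example, the $c^{(r)}$ are central in $\X_\CC$ \cite[Section 2]{AMR06}, and therefore in every $\X_A$.

\subsection{Gaussian generators}
Over any $A$ there is a unique factorization $T(u)=F(u)H(u)E(u)$ in which $F(u)=(f_{j,i}(u))$ is lower unitriangular, $H(u)=\operatorname{diag}(h_1(u),\dots,h_N(u))$, and $E(u)=(e_{i,j}(u))$ is upper unitriangular. A superscript $(r)$ always denotes the coefficient of $u^{-r}$. If $T_{<i}(u)$ is the upper left block of size $i-1$, then for $j\geq i$
\begin{equation}\label{schur}
h_i(u)e_{i,j}(u)=t_{i,j}(u)-\sum_{k,l<i}t_{i,k}(u)\big(T_{<i}(u)^{-1}\big)_{k,l}\,t_{l,j}(u),
\end{equation}
where $e_{i,i}(u)=1$. Each of $h_i^{(r)}$, $e_{i,j}^{(r)}$, $f_{j,i}^{(r)}$ differs from the RTT generator with the same indices by a combination of products of two or more generators whose superscripts add up to $r$. So these elements lie in $\Fil_{r-1}\X_A$, and
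\begin{equation}\label{symbols}
\begin{gathered}
\gr_{r-1}h_i^{(r)}=F_{i,i}t^{r-1}+\tfrac12\zeta_r,\\
\gr_{r-1}e_{i,j}^{(r)}=F_{i,j}t^{r-1},\qquad \gr_{r-1}f_{j,i}^{(r)}=F_{j,i}t^{r-1}.
\end{gathered}
\end{equation}

Let $\epsilon_1,\dots,\epsilon_n$ be orthonormal. The simple roots are $\alpha_j=\epsilon_j-\epsilon_{j+1}$ for $j<n$, together with $\alpha_n=\epsilon_n$ if $N=2n+1$ and $\alpha_n=\epsilon_{n-1}+\epsilon_n$ if $N=2n$. The \emph{pair attached to $\alpha_j$} is $(k,l):=(j,j+1)$, except that it is $(n-1,n+1)$ when $j=n$ and $N=2n$. We put $e_j(u):=e_{k,l}(u)$ and $f_j(u):=f_{l,k}(u)$. Note that $e_j^{(1)}=t_{k,l}^{(1)}$ and $(\epsilon_k,\alpha_j)=1$, and that $(\epsilon_i,\alpha_j)\in\{0,\pm1\}$ for all $i$.

\begin{Lemma}\label{lem:gen}
The algebra $\X_A$ is generated by the elements $c^{(r)}$, $e_j^{(r)}$, $f_j^{(r)}$ with $1\leq j\leq n$ and $r>0$.
\end{Lemma}

\begin{proof}
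By Proposition \ref{prop:PBW} and \eqref{symbols}, it suffices to see that $\fo_N$ is generated by the $F_{k,l}$ and $F_{l,k}$, where $(k,l)$ runs over the pairs attached to simple roots. By \eqref{bracket}, every root vector $F_{i,j}$ is, up to sign, an iterated bracket of these. Since $2$ is invertible, the elements $[F_{k,l},F_{l,k}]=F_{k,k}-F_{l,l}$ form a basis of the diagonal subalgebra.
\end{proof}

\subsection{The conjugation formula}
The following identities are proved over $\CC$ in \cite[Section 5]{JLM18}; see Theorems 5.8 and 5.14 and Proposition 5.7 there. By Proposition \ref{prop:PBW} they hold in every $\X_A$.

\begin{Theorem}[Jing--Liu--Molev]\label{thm:JLM}
The coefficients of $h_1(u),\dots,h_{n+1}(u)$ commute with one another. For $1\leq i,j\leq n$,
\begin{equation}\label{he}
[h_i(u),e_j(v)]=-(\epsilon_i,\alpha_j)\,h_i(u)\,\frac{e_j(u)-e_j(v)}{u-v}.
\end{equation}
If $N=2n+1$, then $e_{n+1,n+2}(u)=-e_n(u-\frac12)$ and
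\[
c(u)=h_{n+1}(u-n+\tfrac12)\,h_{n+1}(u-n)\prod_{i=1}^{n}\frac{h_i(u-i+1)}{h_i(u-i)}.
\]
If $N=2n$, then
\[
c(u)=h_n(u-n+1)\,h_{n+1}(u-n+1)\prod_{i=1}^{n-1}\frac{h_i(u-i+1)}{h_i(u-i)}.
\]
\end{Theorem}

Let $V_j\subset\X_A$ be the span of the $e_j^{(r)}$, $r>0$. These elements are linearly independent by \eqref{symbols}, so we may define an operator $\theta$ on $V_j$ by $\theta e_j^{(r)}:=e_j^{(r+1)}$. Then $e_j(u)=(u-\theta)^{-1}e_j^{(1)}$. We write $\Ad g$ for the map $x\mapsto gxg^{-1}$.

\begin{Corollary}\label{cor:conj}
Let $1\leq i,j\leq n$ and $m:=(\epsilon_i,\alpha_j)$. On $V_j[[u^{-1}]]$ we have
\begin{equation}\label{conj}
\Ad h_i(u)=\frac{u-\theta}{u-\theta-m}.
\end{equation}
\end{Corollary}

\begin{proof}
Since $e_j(u)-e_j(v)=(v-u)(u-\theta)^{-1}e_j(v)$, relation \eqref{he} says that $[h_i(u),x]=m\,h_i(u)(u-\theta)^{-1}x$ for $x\in V_j$. Thus $\Ad h_i(u)^{-1}$ acts as $1-m(u-\theta)^{-1}$.
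\end{proof}

\subsection{Automorphisms}
The following maps are (anti-)automorphisms of $\X_\CC$; see \cite[Section 2]{AMR06}. They preserve $\X_R$, and so act on every $\X_A$.
\begin{enumerate}
\item \emph{Transposition.} The anti-automorphism $\tau\colon t_{i,j}(u)\mapsto t_{j,i}(u)$. By uniqueness of the Gauss decomposition, it fixes $h_i(u)$ and exchanges $e_{i,j}(u)$ with $f_{j,i}(u)$.
\item \emph{Permutations.} The automorphisms $w\colon t_{i,j}(u)\mapsto t_{w(i),w(j)}(u)$, for $w\in S_N$ commuting with $i\mapsto i'$. If $w$ preserves $\{1,\dots,i-1\}$ and fixes $i$, then \eqref{schur} shows that $w(e_{i,j}(u))=e_{i,w(j)}(u)$ for $j>i$.
\end{enumerate}
Our main tool is a third family, which depends on a central indeterminate $z$.

\begin{Lemma}\label{lem:twist}
Let $1\leq j\leq n$, and let $x$ be an element of $V_j\subset\X_R$. There is an $R[[z]]$-algebra automorphism $\Phi$ of $\X_R[[z]]$ with $\Phi(e_j^{(1)})=e_j^{(1)}+zx$.
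\end{Lemma}

\begin{proof}
Write $x=P(\theta)e_j^{(1)}$ with $P\in R[\theta]$, and choose $i\leq n$ with $(\epsilon_i,\alpha_j)=1$. We work in $\X_\CC$, where we may form $\log h_i(u)=\sum_{s>0}\ell_su^{-s}$. Let $1\leq k\leq n$ and $m:=(\epsilon_i,\alpha_k)$. Taking the logarithm of \eqref{conj}, we find on $V_k[[u^{-1}]]$ that
\[
\ad\log h_i(u)=\log\Ad h_i(u)=\sum_{s>0}\frac{(\theta+m)^s-\theta^s}{s}\,u^{-s}.
\]
So if $L\colon\CC[\theta]\to\X_\CC$ is the linear map with $L(1)=0$ and $L(\theta^s)=s\ell_s$, then $\ad L(Q)$ acts on $V_k$ as $Q(\theta+m)-Q(\theta)$.

The difference operator on $\CC[\theta]$ is surjective. Hence there is $Q\in z\,\CC[\theta][[z]]$ with
\[
Q(\theta+1)-Q(\theta)=\log\big(1+zP(\theta)\big).
\]
Apply $L$ coefficientwise, and put $g:=\exp L(Q)\in\X_\CC[[z]]$ and $\Phi:=\Ad g$. Then $\Phi$ acts on $V_k[[z]]$ as
\[
1+zP(\theta),\qquad 1,\qquad\text{or}\qquad\big(1+zP(\theta-1)\big)^{-1},
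\]
according as $m=1$, $0$ or $-1$. These series are units of $R[\theta][[z]]$, so $\Phi^{\pm1}(e_k^{(r)})\in\X_R[[z]]$. Since $\tau(g)=g$, we also have $\Phi^{\pm1}(f_k^{(r)})=\tau\Phi^{\mp1}(e_k^{(r)})\in\X_R[[z]]$. Finally, $\Phi$ fixes the central elements $c^{(r)}$. By Lemma \ref{lem:gen}, both $\Phi$ and $\Phi^{-1}$ preserve $\X_R[[z]]$. The case $k=j$ gives the value of $\Phi(e_j^{(1)})$.
\end{proof}

\section{The centers of $\xon$ and $\yon$}

\subsection{Off-diagonal $p$-central elements}

\begin{Proposition}\label{prop:root}
If $x\in V_j\subset\X_R$, then the image of $x^p$ in $\xon$ is central.
\end{Proposition}

\begin{proof}
Let $y:=e_j^{(1)}=t_{k,l}^{(1)}$. In characteristic $p$ we have $\ad(y^p)=(\ad y)^p$. By \eqref{degree0}, this operator acts on $T(v)$ as the commutator with the matrix $F_{l,k}^p=0$. Thus $y^p$ is central in $\X_{\Fp}$, that is, $[y^p,\X_R]\subseteq p\X_R$.

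Take $\Phi$ as in Lemma \ref{lem:twist}. For every $a\in\X_R$,
\[
[(y+zx)^p,a]=\Phi\big([y^p,\Phi^{-1}(a)]\big)\in p\,\X_R[[z]].
\]
The coefficient of $z^p$ gives $[x^p,a]\in p\X_R$.
\end{proof}

We index the positive roots as in \cite{CH25}. Let $I$ be the set of pairs $(i,j)$ with $i<j<i'$, except that for $N=2n+1$ and $i<n$ the pair $(i,n+1)$ is replaced by $(n+1,i')$. Since $F_{n+1,i'}=-F_{i,n+1}$ in that case, the elements $F_{i,j}$ and $F_{j,i}$ with $(i,j)\in I$, together with $F_{1,1},\dots,F_{n,n}$, form a basis of $\fo_N$.

\begin{Corollary}\label{cor:root}
For $(i,j)\in I$ and $r>0$, the elements $(e_{i,j}^{(r)})^p$ and $(f_{j,i}^{(r)})^p$ are central in $\xon$. Their symbols, in degree $rp-p$, are $\xi(F_{i,j}t^{r-1})$ and $\xi(F_{j,i}t^{r-1})$.
\end{Corollary}

\begin{proof}
The symbols are given by \eqref{symbols}. For centrality, in view of $\tau$ and Proposition \ref{prop:root}, it suffices to move $e_{i,j}^{(r)}\in\X_R$ into some $V_k$ by a permutation automorphism.

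If $i<n$, then $j\neq j'$, and a permutation fixing $1,\dots,i$ and sending $j$ to $i+1$ takes $e_{i,j}(u)$ to $e_i(u)$. Otherwise $N=2n+1$ and $i\in\{n,n+1\}$. If $i=n$, then $e_{i,j}(u)=e_n(u)$ already. If $i=n+1$, a permutation preserving $\{1,\dots,n\}$ and sending $j'$ to $n$ takes $e_{i,j}(u)$ to $e_{n+1,n+2}(u)=-e_n(u-\frac12)$, whose coefficients lie in $V_n$.
\end{proof}

\subsection{Diagonal $p$-central elements}
For a series $g(u)\in1+u^{-1}\xon[[u^{-1}]]$ with commuting coefficients, we call $\prod_{a\in\Fp}g(u-a)$ its \emph{norm}. Define
\[
b_i(u):=\prod_{a\in\Fp}h_i(u-a)\quad(1\leq i\leq n+1),\qquad bc(u):=\prod_{a\in\Fp}c(u-a).
\]
The norm is multiplicative on commuting series, and it is unchanged when $u$ is shifted by an element of $\Fp$, such as $\frac12$. So Theorem \ref{thm:JLM} gives
\begin{equation}\label{bc}
bc(u)=\begin{cases}b_{n+1}(u)^2&\text{if }N=2n+1,\\ b_n(u)b_{n+1}(u)&\text{if }N=2n.\end{cases}
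\end{equation}
As $2$ is invertible, \eqref{bc} can be solved recursively for $b_{n+1}(u)$. In both cases, \emph{the coefficients of $b_{n+1}(u)$ are polynomials in those of $bc(u)$ and $b_n(u)$}.

\begin{Proposition}\label{prop:diag}
The coefficients of $b_1(u),\dots,b_{n+1}(u)$ are central in $\xon$.
\end{Proposition}

\begin{proof}
Let $i\leq n$. By \eqref{conj}, $\Ad b_i(u)$ acts on $V_j[[u^{-1}]]$ as
\[
\prod_{a\in\Fp}\frac{u-a-\theta}{u-a-m-\theta}=1.
\]
Thus $b_i(u)$ commutes with every $e_j^{(r)}$. Applying $\tau$, it commutes with every $f_j^{(r)}$. So it is central by Lemma \ref{lem:gen}. The case $i=n+1$ now follows from \eqref{bc}, since $bc(u)$ is central.
\end{proof}

It remains to find the symbols. The next lemma is due to Brundan and Topley; see \cite[Lemma 2.9 and Remark 2.10]{BT18}, where (1) is obtained indirectly and with polynomials in place of linear combinations. We give a direct proof.

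\begin{Lemma}\label{lem:norm}
Let $g(u)=1+\sum_{r>0}g^{(r)}u^{-r}$ have commuting coefficients $g^{(r)}\in\Fil_{r-1}\xon$, and let $G(u)$ be its norm.
\begin{enumerate}
\item Every $G^{(s)}$ with $s>0$ is a linear combination of the $G^{(rp)}$, $r>0$.
\item For $r>0$ we have $G^{(rp)}\in\Fil_{rp-p}\xon$ and
\[
\gr_{rp-p}G^{(rp)}=(\gr_{r-1}g^{(r)})^p-\gr_{rp-p}g^{(rp-p+1)}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The coefficient of $u^{-s-1}$ in the identity $G(u-1)=G(u)$ expresses $sG^{(s)}$ as a linear combination of $G^{(1)},\dots,G^{(s-1)}$. Now use induction on $s$.

(2) Let $J_m$ be the space of series $\sum_sx_su^{-s}$ with $x_s\in\Fil_{s-m}\xon$ for all $s$. Then $J_kJ_m\subseteq J_{k+m}$ and $\eta:=g(u)-1\in J_1$. Let $\sigma$ be the shift $u\mapsto u-1$ and let $\partial:=d/du$. Then $\partial J_m\subseteq J_{m+1}$ and $(\sigma-1+\partial)J_m\subseteq J_{m+2}$. In particular, the operator
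\[
S:=1+\sigma+\dots+\sigma^{p-1}=(\sigma-1)^{p-1}
\]
maps $J_m$ into $J_{m+p-1}$.

Expand $G(u)=\prod_a(1+\sigma^a\eta)$ as a sum over the subsets of $\Fp$. Translations act freely on the nonempty proper subsets. So the subsets of size $2,\dots,p-1$ contribute an element of $SJ_2\subseteq J_{p+1}$, and
\[
G(u)\equiv1+S\eta+\prod_{a\in\Fp}\sigma^a\eta\equiv1+\partial^{p-1}\eta+\eta^p\pmod{J_{p+1}}.
\]
The coefficient of $u^{-rp}$ on the right is $(p-1)!\,g^{(rp-p+1)}+(g^{(r)})^p$, and $(p-1)!=-1$.
\end{proof}

Put $\omega_r:=\zeta_r^p-\zeta_{rp-p+1}$. By Lemma \ref{lem:norm} and \eqref{symbols},
\begin{equation}\label{grb}
\gr_{rp-p}b_i^{(rp)}=\xi(F_{i,i}t^{r-1})+\tfrac12\omega_r,\qquad \gr_{rp-p}bc^{(rp)}=\omega_r.
\end{equation}
The $\omega_r$ are algebraically independent, because $\omega_r$ is the first of them to involve the variable $\zeta_{rp-p+1}$.

\subsection{The center $Z(\xon)$}
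Write
\[
\mathcal P:=\big\{(e_{i,j}^{(r)})^p,\ (f_{j,i}^{(r)})^p;\ (i,j)\in I,\ r>0\big\}.
\]
The \emph{$p$-center} $Z_p(\xon)$ is the subalgebra generated by $\mathcal P$ and the $b_i^{(rp)}$ with $1\leq i\leq n+1$ and $r>0$. It is central by Corollary \ref{cor:root} and Proposition \ref{prop:diag}. For $p>3$, the following is \cite[Theorem 4.10]{CH25}.

\begin{Theorem}\label{thm:X}
The subalgebras $Z_{\HC}(\xon)$ and $Z_p(\xon)$ together generate $Z(\xon)$. Each of the following is a polynomial algebra, freely generated by the set shown:
\begin{enumerate}
\item $Z_{\HC}(\xon)$, by $\{c^{(r)};\ r>0\}$;
\item $Z_p(\xon)$, by $\{b_i^{(rp)};\ 1\leq i\leq n+1,\ r>0\}\cup\mathcal P$;
\item $Z(\xon)$, by $\{b_i^{(rp)},\,c^{(r)};\ 1\leq i\leq n,\ r>0\}\cup\mathcal P$;
\item $Z_{\HC}(\xon)\cap Z_p(\xon)$, by $\{bc^{(rp)};\ r>0\}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Proposition \ref{prop:PBW} and Theorem \ref{thm:U}, the center of $\gr\xon$ is $Z_p(\fo_N[t])\otimes\kk[\zeta_1,\zeta_2,\dots]$. By Corollary \ref{cor:root} and \eqref{grb}, it is freely generated by the symbols of the elements in (3). The lifting principle gives (3), and with it (1) and the first assertion.

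The matrix $F_{n+1,n+1}$ is $0$ or $-F_{n,n}$. So for each $r$, the symbols of $b_1^{(rp)},\dots,b_{n+1}^{(rp)}$ form a basis of the span of $\omega_r$ and the $\xi(F_{i,i}t^{r-1})$, $i\leq n$. Hence the elements in (2) have algebraically independent symbols, which proves (2).

For (4), let $B\subseteq Z_{\HC}(\xon)$ be the subalgebra generated by the $bc^{(rp)}$. These generate it freely, by \eqref{grb}. Let $C$ be the subalgebra generated by $\mathcal P$ and the $b_i^{(rp)}$ with $i\leq n$. By Lemma \ref{lem:norm}(1), the algebras $B$, $C$ and $Z_p(\xon)$ contain all the coefficients of $bc(u)$, $b_n(u)$ and $b_{n+1}(u)$, respectively. So \eqref{bc} and the sentence following it give $Z_p(\xon)=CB$. By (3), $Z(\xon)=C\otimes Z_{\HC}(\xon)$. In this tensor product, the intersection of $C\otimes B$ with $Z_{\HC}(\xon)$ is $B$.
\end{proof}

\subsection{The center $Z(\yon)$}
Each $\varphi(u)\in1+u^{-1}\kk[[u^{-1}]]$ defines an automorphism $\mu_\varphi\colon T(u)\mapsto\varphi(u)T(u)$ of $\xon$. The \emph{Yangian} $\yon$ is the subalgebra fixed by all of them. The map $\mu_\varphi$ multiplies $h_i(u)$ by $\varphi(u)$, and fixes $e_{i,j}(u)$ and $f_{j,i}(u)$.

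For $1\leq j\leq n$, let $(k,l)$ be the pair attached to $\alpha_j$, and let $a_j(u):=b_k(u)^{-1}b_l(u)$. This is the norm of $h_k(u)^{-1}h_l(u)$, so its coefficients lie in $\yon\cap Z(\xon)$. The \emph{$p$-center} $Z_p(\yon)$ is the subalgebra generated by
\begin{equation}\label{genY}
\{a_j^{(rp)};\ 1\leq j\leq n,\ r>0\}\cup\mathcal P.
\end{equation}
For $p>3$, the following is \cite[Theorem 4.11]{CH25}.

\begin{Theorem}\label{thm:Y}
The elements \eqref{genY} freely generate $Z_p(\yon)$. Moreover, $\gr Z_p(\yon)=Z_p(\fo_N[t])$ and $Z(\yon)=Z_p(\yon)$.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:norm}, the symbol of $a_j^{(rp)}$ is $\xi\big((F_{l,l}-F_{k,k})t^{r-1}\big)$. The $n$ matrices $F_{l,l}-F_{k,k}$ form a basis of the diagonal subalgebra. So the symbols of the elements \eqref{genY} freely generate $Z_p(\fo_N[t])$. The lifting principle gives the first two assertions. After adjoining the $c^{(r)}$, it also gives
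\[
Z(\xon)=Z_p(\yon)\otimes Z_{\HC}(\xon).
\]

By Lemma \ref{lem:gen}, $\xon$ is generated by $\yon$ and central elements. Hence $Z(\yon)=Z(\xon)\cap\yon$, and it remains to show that the only invariants in $Z_{\HC}(\xon)$ are the scalars. By \eqref{defc}, $\mu_\varphi$ multiplies $c(u)$ by $\varphi(u-\kappa)\varphi(u)$. Since $2$ is invertible, every series in $1+u^{-1}\kk[[u^{-1}]]$ has this form. An invariant polynomial in the $c^{(r)}$ therefore takes the same value at every such series as at $c(u)=1$. As $\kk$ is infinite, it is constant.
\end{proof}

\end{document}
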